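\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Integral top homology of odd matching complexes}
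\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a basis for the integral top homology of the matching complex on an odd number of points, and more generally of every bounded degree graph complex of odd total degree. This answers two questions of Wang and Li on the saturation of Bouc's cycles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\gamma=(\gamma_1\geq\cdots\geq\gamma_\ell)$ be a partition of an odd integer $n=2k+1\geq 3$. We regard it as a vector in $\ZZ^\ell$, whose standard basis is $e_1,\ldots,e_\ell$, and we call the elements of $[\ell]=\{1,\ldots,\ell\}$ \emph{points}. An \emph{edge} is an unordered pair $E=\{a,b\}$ of points, where the \emph{loop} $a=b$ is allowed. Its degree is $\deg E=e_a+e_b$. The \emph{bounded degree graph complex} $\Delta_\gamma$ is the simplicial complex whose faces are the sets $m$ of edges with
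$$\deg m:=\sum_{E\in m}\deg E\leq\gamma$$
in every coordinate. The basic example is $\gamma=(1,\ldots,1)$, for which $\Delta_\gamma$ is the \emph{matching complex} $M_n$.

A face has at most $k$ edges, and we call it a \emph{top face} if it has exactly $k$. The top homology
$$H_\gamma:=\Ht_{k-1}(\Delta_\gamma;\ZZ)$$
is thus the lattice of integral cycles made of top faces. We write $H_k$ for it in the case of $M_n$. For an edge $\{a,b\}$ and an oriented face $m=(E_1,\ldots,E_i)$, put
$$w_{\{a,b\}}:=\begin{cases}e_a+e_b&\text{if }a\neq b,\\ e_a&\text{if }a=b,\end{cases}\qquad\qquad w_m:=w_{E_1}\wedge\cdots\wedge w_{E_i}.$$
Sums over $m$ will run over the top faces, each taken with one orientation. The inner product on $\Lambda^i\QQ^\ell$ induced by the dot product is denoted by $\langle\,,\rangle$.

The rational homology of $M_n$ was determined by Bouc \cite{Bouc}, who also constructed cycles spanning it in the top degree. In the normalization of \cite[Lemma 2.1]{WL}, these are the values of the map
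$$\Psi:\Lambda^kA\longrightarrow H_k,\qquad \Psi(x)=\sum_m\langle x,w_m\rangle\,m,$$
where $A\subset\ZZ^n$ consists of the vectors with coordinate sum zero. Bouc observed that $\Psi$ is not onto for $k=2$. Recently Wang and Li \cite[Theorem 2.2]{WL} showed that its cokernel is a $2$-group of exponent $2^{\lfloor k/2\rfloor}$. They did so by exhibiting further cycles. Set
$$\omega:=\sum_{2\leq a<b\leq n}(e_a-e_1)\wedge(e_b-e_1),\qquad N_k:=\sum_{j=0}^{\lfloor k/2\rfloor}2^{-j}\,\frac{\omega^j}{j!}\wedge\Lambda^{k-2j}A .$$
They proved that the linear extension of $\Psi$ carries $N_k$ into $H_k$, and left the following open.

\begin{question}[{\cite[\S 1.1 and \S 25]{WL}}]\label{question}
What are the invariant factors of $H_k/\Psi(\Lambda^kA)$? Is $\Psi(N_k)$ equal to $H_k$?
\end{question}

For the chessboard complex, which is the bipartite counterpart of $M_n$, an integral basis of the top homology was found by Shareshian and Wachs \cite{SW}. We know of no earlier such basis for $M_n$. The homology of $\Delta_\gamma$ for general $\gamma$ is known over $\QQ$ by work of Reiner and Roberts \cite{RR}, which relates it to the syzygies of the quadratic Veronese embedding; see also \cite{KRW} and the survey \cite{Wachs}.

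In this paper we give a basis of $H_\gamma$ for every partition $\gamma$ of an odd number (Theorem \ref{main}). It is adapted to the sublattice $B_\gamma$ that generalizes $\Psi(\Lambda^kA)$, and shows that
$$H_\gamma/B_\gamma\;\cong\;\bigoplus_{j\geq1}(\ZZ/2^j)^{d_j},\qquad d_j:=\binom{\ell-1}{k+2j}-\binom{\ell-1}{k+2j+2}.$$
For $\ell=2k+1$ this settles the first part of Question \ref{question}, and we deduce that the second part has a positive answer (Theorem \ref{answer}). We also obtain the $\Sn$-structure of the layers of the quotient, a basis for the complexes of loopless graphs, and an integral description of the linear syzygies of the odd Veronese module. The case of even $n$ is not treated.

Our method is to write the coefficients of a top cycle as determinants, which can be evaluated on the bipartite components of each face. The idea of dividing cycles by powers of $2$ through Pfaffians is due to Wang and Li, and we apply it to a skew form on these components. The new step is to attach to each ballot set a graph on which this form detects only a prescribed number of crossings. As in \cite{SW}, cycles and faces are then paired by a triangular matrix.

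\section{Recollections}\label{recoll}

The only fact about the homology of these complexes that our proofs assume is the following.

\begin{theorem}[{Bouc \cite[Propositions 4 and 5]{Bouc}}]\label{bouc}
As a representation of $\Sn$, the space $H_k\otimes\QQ$ is isomorphic to $\Lambda^kA\otimes\QQ$, the absolutely irreducible representation of hook shape $(k+1,1^k)$.
\end{theorem}

This determines the rank in general. The formula is known from \cite{RR,KRW}, and we include the short deduction.

\begin{corollary}\label{rank}
The rank of $H_\gamma$ is $\binom{\ell-1}{k}$.
\end{corollary}

\begin{proof}
Choose a map $[n]\to[\ell]$ with fibres of sizes $\gamma_1,\ldots,\gamma_\ell$, and let $G\subset\Sn$ be the subgroup preserving each fibre. We get a simplicial map $M_n\to\Delta_\gamma$. The matchings that map bijectively onto a given face form a single $G$-orbit. An oriented matching that has two edges with the same image is sent to its negative by an element of $G$. So the rational chain complex of $\Delta_\gamma$ is the complex of $G$-coinvariants of that of $M_n$, and $H_\gamma\otimes\QQ\cong(\Lambda^kA\otimes\QQ)_G$.

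Now $A\otimes\QQ$ is the sum of a trivial representation of $G$ of dimension $\ell-1$ and the reflection representations of the factors of $G$. The positive exterior powers of a reflection representation have no invariants, and the claim follows.
\end{proof}

Theorem \ref{bouc} does not identify the lattice. For example, $M_5$ is the Petersen graph and $\Psi(\Lambda^2A)$ is spanned by hexagons. The coefficients of any combination of hexagons have even sum, so no pentagon lies in this span.

We will need two standard tools. For $\sigma\in\Lambda^2\ZZ^\ell$, write $\sigma(u,v):=\langle\sigma,u\wedge v\rangle$ and $\sigma^{[j]}:=\sigma^j/j!$. The coordinates of $\sigma^{[j]}$ are the principal Pfaffians of order $2j$ of the matrix of $\sigma$. Hence $\sigma^{[j]}$ is integral, and modulo $2$ it depends only on $\sigma$ modulo $2$. For $\phi\in\Lambda^{r-2j}\ZZ^\ell$ and vectors $v_1,\ldots,v_r$, Laplace expansion gives
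\begin{equation}\label{laplace}
\big\langle\sigma^{[j]}\wedge\phi,\;v_1\wedge\cdots\wedge v_r\big\rangle=\sum_{\substack{J\subseteq[r]\\|J|=2j}}\pm\Pf\big(\sigma(v_i,v_{i'})\big)_{i,i'\in J}\;\Big\langle\phi,\;\bigwedge_{i\notin J}v_i\Big\rangle .
\end{equation}

A subset $T\subseteq[\ell]$ is a \emph{ballot set} if every interval $[a,\ell]$ contains at least as many points outside $T$ as in $T$. For $0\le i\leq\ell/2$, the number of ballot sets of size $i$ is
\begin{equation}\label{ballot}
\binom{\ell}{i}-\binom{\ell}{i-1}=\binom{\ell-1}{i}-\binom{\ell-1}{i-2}.
\end{equation}
Binomial coefficients whose lower entry is out of range are zero. For any subset $T$, we write $e_T$ for the wedge of the $e_t$, $t\in T$, in increasing order.

\section{Determinantal cycles}\label{determinantal}

Put $r:=\ell-1-k$. If $r<0$ then $H_\gamma=0$ by Corollary \ref{rank}, so we assume from now on that $r\geq0$. A point $a$ is \emph{light} if $\gamma_a=1$ and \emph{heavy} otherwise. The heavy points precede the light ones. Since $\sum_a(\gamma_a-2)=2k+1-2\ell=-2r-1$, the number of light points is
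\begin{equation}\label{light}
2r+1+\sum_{a\text{ heavy}}(\gamma_a-2).
\end{equation}
In particular there is a light point, and $\ell\geq2r+1$. Thus
$$Q:=\ZZ^\ell/\ZZ\gamma\qquad\text{and}\qquad A:=\{v\in\ZZ^\ell\mid\langle\gamma,v\rangle=0\}$$
are dual free abelian groups of rank $\ell-1$. For the matching complex, $r=k$ and $A$ is the lattice of the introduction. We write $[\,\cdot\,]:\Lambda^\ell\QQ^\ell\to\QQ$ for the determinant.

\begin{definition}
For $\xi\in\Lambda^r\ZZ^\ell$, set
$$\Phi(\xi):=\sum_m\,[\gamma\wedge w_m\wedge\xi]\;m .$$
The map $\Phi$ factors through $\Lambda^rQ$. Its image is denoted by $B_\gamma$, and the elements of $B_\gamma$ are called \emph{determinantal cycles}.
\end{definition}

\begin{lemma}\label{cycle}
The group $B_\gamma$ is contained in $H_\gamma$.
\end{lemma}

\begin{proof}
Let $\tau$ be a face with $k-1$ edges and put $\delta:=\gamma-\deg\tau$. Up to sign, the coefficient of $\tau$ in $\partial\Phi(\xi)$ is $[\gamma\wedge w_\tau\wedge y\wedge\xi]$, where $y$ is the sum of the $w_E$ over all edges $E\notin\tau$ with $\deg E\leq\delta$. We may drop the condition $E\notin\tau$, since $w_\tau\wedge w_E=0$ for $E\in\tau$.

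The vector $\delta$ has one of the forms $e_a+e_b+e_c$, $2e_a+e_b$ or $3e_a$, with $a,b,c$ distinct. Accordingly $y$ equals $2\delta$, $\delta$ or $\delta/3$. But $\gamma-\delta=\deg\tau$ is a combination of the $w_E$ with $E\in\tau$. So $\gamma\wedge w_\tau\wedge\delta=0$.
\end{proof}

Let $m$ be a top face, viewed as a graph on $[\ell]$. Then $\gamma-\deg m=e_c$ for a unique point $c$, which we call \emph{deficient}. A connected component of $m$ is \emph{balanced} if it is bipartite (so has no loop) and does not contain $c$. The \emph{vector} of such a component is equal to $1$ on one colour class, to $-1$ on the other, and to $0$ elsewhere. It is defined up to sign.

\begin{proposition}\label{coefficient}
Let $m$ be a top face with deficient point $c$.
\begin{enumerate}[(a)]
\item If $\gamma\wedge w_m\neq0$, then $m$ has exactly $r$ balanced components. Their vectors $v_1,\ldots,v_r$ lie in $A$, and there is an integer $\lambda$ such that
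$$[\gamma\wedge w_m\wedge\xi]=\lambda\,\langle\xi,\;v_1\wedge\cdots\wedge v_r\rangle\qquad\text{for all }\xi\in\Lambda^r\ZZ^\ell .$$
\item If $m$ has exactly $r$ balanced components and each of its other components contains $c$ or a loop, then $\gamma\wedge w_m\neq0$ and $\lambda=\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W\subseteq\QQ^\ell$ be the span of $e_c$ and the $w_E$, $E\in m$. It contains $\gamma=e_c+\deg m$, and $\gamma\wedge w_m=e_c\wedge w_m$. A vector is orthogonal to $W$ if and only if it vanishes at $c$ and at every point with a loop, and takes opposite values at the two ends of every other edge. So the vectors of the balanced components form a basis of $W^\perp$. In particular they lie in $A$.

Suppose that $\gamma\wedge w_m\neq0$. Then $\dim W=k+1$ and $\dim W^\perp=r$. Both $[\gamma\wedge w_m\wedge\xi]$ and $\langle\xi,v_1\wedge\cdots\wedge v_r\rangle$ depend only on the image of $\xi$ in the line $\Lambda^r(\QQ^\ell/W)$. Choose a point $t_i$ in the $i$-th balanced component. The second expression equals $\pm1$ at $\xi=e_{t_1}\wedge\cdots\wedge e_{t_r}$. So the identity in (a) holds with
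$$\lambda=\pm[e_c\wedge w_m\wedge e_{t_1}\wedge\cdots\wedge e_{t_r}]\in\ZZ .$$

Under the hypothesis of (b), choose the $t_i$ in the same way and consider the $\ell$ vectors in this determinant. Every component of $m$ has a point $a$ such that $e_a$ is one of them. Moving along the edges, we see that they generate $\ZZ^\ell$. Hence the determinant is $\pm1$.
\end{proof}

From now on, $\sigma$ denotes the element
$$\sigma:=\sum_{a<b}\gamma_a\gamma_b\;e_a\wedge e_b,\qquad\text{so that}\qquad\sigma(u,v)=\sum_{a\neq b}\sgn(b-a)\,\gamma_au_a\,\gamma_bv_b .$$

\begin{lemma}\label{sigma}
Let $u\in A$ and $v\in\ZZ^\ell$.
\begin{enumerate}[(a)]
\item If $u$ and $v$ have disjoint supports, then $\sigma(u,v)$ is even.
\item If $u$ is supported in an interval on which $v$ vanishes, then $\sigma(u,v)=0$.
\item If $a<b<c<d$ are light points, then $\sigma(e_a-e_c,\,e_b-e_d)=2$ and $\sigma(e_a-e_b,\,e_b-e_c)=1$.
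\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $\sigma(u,v)\equiv\langle\gamma,u\rangle\langle\gamma,v\rangle=0\pmod2$. In (b), fix $b$ outside the interval. Then $\sgn(b-a)$ is constant for $a$ in the interval, so the sum over $a$ is a multiple of $\langle\gamma,u\rangle=0$. The two values in (c) are $1-1+1+1$ and $1-1-0+1$.
\end{proof}

\begin{corollary}\label{divisible}
For every $j\geq0$ and $\phi\in\Lambda^{r-2j}\ZZ^\ell$, the chain $2^{-j}\,\Phi(\sigma^{[j]}\wedge\phi)$ lies in $H_\gamma$.
\end{corollary}

\begin{proof}
It is a rational cycle by Lemma \ref{cycle}. The vectors $v_i$ of Proposition \ref{coefficient}(a) lie in $A$ and have disjoint supports, so all $\sigma(v_i,v_{i'})$ are even. Every Pfaffian in \eqref{laplace} is therefore divisible by $2^j$.
\end{proof}

\section{Triangular families}\label{triangular}

Let $\TT$ be the set of ballot sets $T\subseteq[\ell]$ whose size is $r-2j$ for some integer $j\geq0$. We call $j=j(T)$ the \emph{level} of $T$. By \eqref{ballot} and the equality $\ell-1=k+r$, there are exactly
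$$\binom{\ell-1}{r-2j}-\binom{\ell-1}{r-2j-2}=d_j$$
sets of level $j$. Summing over $j\ge0$ gives
\begin{equation}\label{count}
|\TT|=\binom{\ell-1}{r}=\binom{\ell-1}{k}.
\end{equation}

\subsection{Stars}
Fix $T\in\TT$ of level $j$. Go through the elements $t$ of $T$ in \emph{decreasing} order. At each step, let $P_t$ consist of the $\gamma_t$ smallest light points that are larger than $t$, do not lie in $T$, and have not been chosen at an earlier step. We call $\{t\}\cup P_t$ the \emph{star} of $t$. The stars are pairwise disjoint, and a light point that lies in none of them is called \emph{free}. When all points are light, this is the usual matching of brackets \cite{GK}.

\begin{lemma}\label{free}
Every step of this procedure can be carried out, and the number of free points is
$$4j+1+\sum_{a\text{ heavy},\ a\notin T}(\gamma_a-2).$$
\end{lemma}

\begin{proof}
Suppose that $t$ is light. Then all points of $[t,\ell]$ are light, and each element of $T$ larger than $t$ has taken exactly one point. The ballot condition on $[t,\ell]$ leaves a point for $t$.

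If $t$ is heavy, every light point is larger than $t$, so it only matters that there are enough light points in total. The stars of all elements of $T$ together require
$$2|T|+\sum_{t\in T\text{ heavy}}(\gamma_t-2)$$
light points. Subtracting this from \eqref{light} gives the stated number, which is positive.
\end{proof}

For $t\in T$, put
$$u_t:=e_t-\sum_{b\in P_t}e_b\in A,\qquad\qquad u_T:=\bigwedge_{t\in T}u_t,$$
where the wedge is taken in increasing order.

\begin{lemma}\label{orthogonal}
We have $\sigma(u_t,u_{t'})=0$ for all $t,t'\in T$. Moreover $\sigma(u_t,v)=0$ for every vector $v$ supported on free points.
\end{lemma}

\begin{proof}
The vector $u_t$ is supported in the interval $I=[t,\max P_t]$. Let $b>t$ be a light point of $I$. If $b\notin T$ and $b$ was not chosen before the step for $t$, then $b\in P_t$ by the minimality of $P_t$. Thus every light point of $I$ lies in the star of some element of $T$ that is at least $t$. It follows that $I$ contains no free point and does not meet the star of any $t'<t$. Now apply Lemma \ref{sigma}(b).
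\end{proof}

\subsection{Test faces}
Let $p_1<p_2<\cdots$ be the free points of $T$.

\begin{definition}\label{testface}
The \emph{test face} $m_T$ consists of the following edges:
\begin{enumerate}
\item[(T1)] the edges $\{t,b\}$ with $t\in T$ and $b\in P_t$;
\item[(T2)] the two crossing edges $\{p_{4i-3},p_{4i-1}\}$ and $\{p_{4i-2},p_{4i}\}$, for $1\leq i\leq j$;
\item[(T3)] for each heavy point $a\notin T$ in turn, the loop at $a$ and the edges from $a$ to the next $\gamma_a-2$ unused points of the list $p_{4j+2},p_{4j+3},\ldots$
\end{enumerate}
\end{definition}

By Lemma \ref{free}, every free point except $p_{4j+1}$ is used exactly once. So $\deg m_T=\gamma-e_{p_{4j+1}}$, and $m_T$ is a top face whose deficient point is isolated. The components of type (T3) have loops. Those of types (T1) and (T2) are balanced, and there are $|T|+2j=r$ of them. Proposition \ref{coefficient}(b) therefore shows that
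\begin{equation}\label{testcoefficient}
\text{the coefficient of $m_T$ in $\Phi(\xi)$ is }\pm\langle\xi,\nu_T\rangle,
\end{equation}
where
$$\nu_T:=u_T\wedge\bigwedge_{i=1}^{j}\Big((e_{p_{4i-3}}-e_{p_{4i-1}})\wedge(e_{p_{4i-2}}-e_{p_{4i}})\Big)\in\Lambda^rA .$$
To study $B_\gamma$ we will also use the element
$$\mu_T:=u_T\wedge\bigwedge_{i=1}^{j}\Big((e_{p_{4i-3}}-e_{p_{4i-2}})\wedge(e_{p_{4i-2}}-e_{p_{4i-1}})\Big)\in\Lambda^rA .$$

\begin{proposition}\label{levels}
Let $\phi\in\Lambda^{r-2j}\ZZ^\ell$ and $T'\in\TT$. If $j(T')<j$, then $\sigma^{[j]}\wedge\phi$ is orthogonal to $\nu_{T'}$ and to $\mu_{T'}$. If $j(T')=j$, then
$$\langle\sigma^{[j]}\wedge\phi,\;\nu_{T'}\rangle=\pm2^j\langle\phi,u_{T'}\rangle,\qquad\langle\sigma^{[j]}\wedge\phi,\;\mu_{T'}\rangle=\pm\langle\phi,u_{T'}\rangle .$$
\end{proposition}

\begin{proof}
Consider the matrix of $\sigma$ on the $r$ vectors that define $\nu_{T'}$. By Lemma \ref{orthogonal}, the rows and columns of the vectors $u_t$ vanish. The remaining vectors come in $j(T')$ pairs. They lie in $A$, and the $i$-th pair is supported in $[p_{4i-3},p_{4i}]$. These intervals are disjoint, so different pairs are $\sigma$-orthogonal by Lemma \ref{sigma}(b). By Lemma \ref{sigma}(c), each pair contributes a diagonal block with Pfaffian $2$.

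Hence a term of \eqref{laplace} vanishes unless $J$ is a union of $j$ pairs. There is no such $J$ if $j(T')<j$. If $j(T')=j$ there is exactly one, and its Pfaffian is $2^j$. The same argument applies to $\mu_{T'}$, whose blocks have Pfaffian $1$.
\end{proof}

\subsection{Triangularity}
Let $\Sigma T$ denote the sum of the elements of $T$. Fix a total order $\prec$ on $\TT$ in which sets of higher level come first, and in which sets of equal level appear in weakly increasing order of $\Sigma T$. Put
$$\xi_T:=\sigma^{[j(T)]}\wedge e_T\in\Lambda^r\ZZ^\ell .$$

\begin{corollary}\label{triangle}
If $T\prec T'$, then $\langle\xi_T,\nu_{T'}\rangle=\langle\xi_T,\mu_{T'}\rangle=0$. Moreover $\langle\xi_T,\nu_T\rangle=\pm2^{j(T)}$ and $\langle\xi_T,\mu_T\rangle=\pm1$.
\end{corollary}

\begin{proof}
By Proposition \ref{levels}, we may assume that $T$ and $T'$ have the same level, and it remains to compute the determinant $\langle e_T,u_{T'}\rangle$. For $t'\in T'$, the vector $u_{t'}$ has coordinate $1$ at $t'$ and vanishes at all smaller points. A nonzero term of the determinant thus comes from a bijection $f:T'\to T$ with $f(t')\geq t'$ for all $t'$. If $\Sigma T\leq\Sigma T'$, such a bijection must be the identity. In that case $\langle e_T,u_{T'}\rangle$ is $1$ for $T=T'$ and $0$ otherwise.
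\end{proof}

\section{The main theorem}

For $T\in\TT$, define
$$z_T:=2^{-j(T)}\,\Phi(\xi_T).$$
This is an element of $H_\gamma$ by Corollary \ref{divisible}. We isolate the elementary fact that converts triangularity into a basis.

\begin{lemma}\label{basis}
Let $L$ be a free abelian group of rank $d$, let $x_1,\ldots,x_d\in L$, and let $f:L\to\ZZ^d$ be a homomorphism. If $f(x_1),\ldots,f(x_d)$ is a basis of $\ZZ^d$, then $f$ is an isomorphism and $x_1,\ldots,x_d$ is a basis of $L$.
\end{lemma}

\begin{proof}
A surjection between free abelian groups of the same finite rank is injective.
\end{proof}

\begin{theorem}\label{main}
Let $\gamma$ be a partition of $2k+1\geq3$ with $\ell\geq k+1$ parts.
\begin{enumerate}[(a)]
\item The cycles $z_T$, $T\in\TT$, form a basis of $H_\gamma$. The map $H_\gamma\to\ZZ^{\TT}$ that records the coefficients of the test faces is an isomorphism.
\item The images of the $\xi_T$ form a basis of $\Lambda^rQ$, and $\Phi$ induces an isomorphism $\Lambda^rQ\to B_\gamma$. The cycles $2^{j(T)}z_T$ form a basis of $B_\gamma$.
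\item There is an isomorphism
$$H_\gamma/B_\gamma\;\cong\;\bigoplus_{j\geq1}(\ZZ/2^j)^{d_j},\qquad d_j=\binom{\ell-1}{k+2j}-\binom{\ell-1}{k+2j+2}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{testcoefficient} and Corollary \ref{triangle}, the coefficient of $m_{T'}$ in $z_T$ is $0$ when $T\prec T'$ and $\pm1$ when $T=T'$. So the coefficient map sends the $z_T$ to a basis of $\ZZ^\TT$. The rank of $H_\gamma$ is $|\TT|$ by Corollary \ref{rank} and \eqref{count}. Lemma \ref{basis} now gives (a).

Since $\mu_{T'}\in\Lambda^rA$, the rule $\xi\mapsto(\langle\xi,\mu_{T'}\rangle)_{T'\in\TT}$ defines a homomorphism $\Lambda^rQ\to\ZZ^\TT$. By Corollary \ref{triangle}, it sends the $\xi_T$ to a basis. The group $\Lambda^rQ$ is free of rank $\binom{\ell-1}{r}=|\TT|$, so Lemma \ref{basis} shows that the $\xi_T$ form a basis of it. Their images $\Phi(\xi_T)=2^{j(T)}z_T$ are linearly independent by (a). This proves (b).

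Finally, (c) follows from (a) and (b), because $\TT$ has $d_j$ elements of level $j$.
\end{proof}

\begin{remark}
For the matching complex the cycles $z_T$ can be read off from a picture. By Proposition \ref{coefficient} and \eqref{laplace}, a matching $m$ can occur in $z_T$ only if the points of $T$ lie on $|T|$ distinct edges of $m$. Its coefficient is then, up to sign, the Pfaffian of the crossing matrix of the other $2j(T)$ edges. This is the skew matrix whose entry for $\{a<b\}$ and $\{a'<b'\}$ with $a<a'$ is $1$ if $a'<b<b'$, and $0$ otherwise. For $M_5$ the basis consists of five hexagons and the pentagon $z_\emptyset$ on the vertices $13,24,35,14,25$.
\end{remark}

\begin{remark}
Let $X$ be obtained from $\Delta_\gamma$ by deleting the test faces. Part (a) and the exact sequence of the pair $(\Delta_\gamma,X)$ show that $\Ht_{k-1}(X;\ZZ)=0$. They also show that $X\subseteq\Delta_\gamma$ induces an isomorphism on integral homology in all lower degrees, torsion included.
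\end{remark}

\section{Applications}

We first return to the matching complex, for which $\ell=n$, $r=k$ and $\gamma=(1,\ldots,1)$. Write $B_k$ for $B_\gamma$ and put $\Gamma:=H_k/B_k$.

\begin{theorem}\label{answer}
For every $k\geq1$ we have $\Psi(\Lambda^kA)=B_k$ and $\Psi(N_k)=H_k$. Moreover
$$H_k/\Psi(\Lambda^kA)\;\cong\;\bigoplus_{j=1}^{\lfloor k/2\rfloor}(\ZZ/2^j)^{\binom{2k}{k+2j}-\binom{2k}{k+2j+2}} .$$
\end{theorem}

\begin{proof}
The form $(\eta,\xi)\mapsto[\gamma\wedge\eta\wedge\xi]$ is a perfect pairing on $\Lambda^kQ$, and $\Lambda^kA$ is dual to $\Lambda^kQ$. So there is an isomorphism $\Lambda^kQ\to\Lambda^kA$, $\xi\mapsto x$, such that $\langle x,\eta\rangle=[\gamma\wedge\eta\wedge\xi]$ for all $\eta$. It satisfies $\Psi(x)=\Phi(\xi)$. By Theorem \ref{main}(b), $\Psi$ is an isomorphism from $\Lambda^kA$ onto $B_k$. The displayed formula is then Theorem \ref{main}(c).

Next, $\omega\equiv\sigma$ modulo $2\Lambda^2\ZZ^n$. Indeed, the coefficient of $e_a\wedge e_b$ in $\omega$ is $1$ for $2\leq a<b$, and that of $e_1\wedge e_a$ is a sum of $n-2$ signs. It follows that $\omega(w_E,w_{E'})$ is even for disjoint edges $E,E'$. So \eqref{laplace} gives $\Psi(N_k)\subseteq H_k$, which is the inclusion proved in \cite{WL}. To obtain equality, it suffices to show that $[N_k:\Lambda^kA]\geq|\Gamma|$.

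For $T\in\TT$, put
$$\eta_T:=\omega^{[j(T)]}\wedge\bigwedge_{t\in T}(ne_t-\gamma)\in\Lambda^kA ,$$
so that $2^{-j(T)}\eta_T\in N_k$. Since $n$ is odd and $\omega^{[j]}\equiv\sigma^{[j]}$ modulo $2$, the elements $\eta_T$ and $\xi_T$ have the same image in $\Lambda^kQ\otimes\FF_2$. By Theorem \ref{main}(b), the $\eta_T$ are therefore linearly independent in $\Lambda^kA\otimes\FF_2$. Consequently an integer combination $\sum_Tc_T2^{-j(T)}\eta_T$ lies in $\Lambda^kA$ only if $2^{j(T)}$ divides $c_T$ for every $T$. Hence $[N_k:\Lambda^kA]\geq\prod_T2^{j(T)}=|\Gamma|$.
\end{proof}

For $k=2,3,4$, the group $\Gamma$ is $\ZZ/2$, $(\ZZ/2)^6$ and $(\ZZ/2)^{27}\oplus\ZZ/4$ respectively. Its layers can be described as modules. Identify $\Lambda^i\FF_2^n$ with the permutation module on the $i$-subsets of $[n]$. For $i\leq k$, the Specht module $S^{(n-i,i)}$ over $\FF_2$ is the submodule spanned by the products of $i$ vectors $e_a+e_b$ with disjoint supports. It has dimension $\binom ni-\binom n{i-1}$; see \cite{James}. Let $\Gamma[2^j]$ denote the subgroup of $\Gamma$ killed by $2^j$.

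\begin{corollary}\label{layers}
For $j\geq1$, the $\FF_2\Sn$-module $\Gamma[2^j]/\Gamma[2^{j-1}]$ has a filtration whose factors are the duals of the Specht modules $S^{(k+2i+1,\,k-2i)}$, $j\leq i\leq\lfloor k/2\rfloor$.
\end{corollary}

\begin{proof}
For $g\in\Sn$ we have $g\Phi(\xi)=\sgn(g)\Phi(g\xi)$, so $\Phi$ identifies $\Lambda^kQ\otimes\FF_2$ with $B_k/2B_k$ as a module. Let $F_i$ be the image of $2^iH_k\cap B_k$ in $B_k/2B_k$. This is a submodule, and by Theorem \ref{main} it has as a basis the $\xi_T$ with $j(T)\geq i$. Multiplication by $2^j$ maps $\Gamma[2^j]$ onto $F_j$ with kernel $\Gamma[2^{j-1}]$. It remains to identify $F_i/F_{i+1}$.

By Corollary \ref{divisible}, the rule $\phi\mapsto\sigma^{[i]}\wedge\phi$ defines a map
$$\rho:\Lambda^{k-2i}\FF_2^n\longrightarrow F_i/F_{i+1}.$$
It is onto, since $\rho(e_T)=\xi_T$ for $T$ of level $i$. It is equivariant, since $\sigma$ is invariant modulo $2$. By Corollary \ref{triangle}, the $\mu_{T}$ of level $i$ vanish on $F_{i+1}$ and give a basis of the dual of $F_i/F_{i+1}$. Their values on $\rho(\phi)$ are the numbers $\langle\phi,u_T\rangle$, by Proposition \ref{levels}. So $\ker\rho$ is the annihilator of the $u_T$ of level $i$.

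These $d_i$ elements lie in $S^{(k+2i+1,k-2i)}$, which has dimension $d_i$. They are linearly independent by the proof of Corollary \ref{triangle}, so they span it. Thus $F_i/F_{i+1}$ is its dual.
\end{proof}

\begin{remark}
Filtrations of hook Specht modules in characteristic $2$ by two-row Specht modules appear in work of Kapadia \cite{Kapadia}. The numbers $d_i$ for $\ell=2k+1$ are also the ranks of the graded pieces of the integral Lefschetz filtration of $\Lambda^k\ZZ^{2k}$ studied in \cite{FVME}. What Corollary \ref{layers} adds is that the filtration $F_i$ is the one cut out by divisibility in $H_k$.
\end{remark}

Give $H_k$ the inner product in which the top faces are orthonormal. It then becomes the flow lattice of $M_n$ in the sense of \cite{DKM}.

\begin{corollary}\label{discriminant}
The determinant of a Gram matrix of $H_k$ is
$$(k!)^{\binom{2k}{k}}\;(2k+1)^{\binom{2k-1}{k}}\;2^{\binom{2k}{k}-2^{2k-1}} .$$
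\end{corollary}

\begin{proof}
Embed $Q$ in $\RR^n$ by orthogonal projection along $\gamma$. It becomes the dual of the root lattice $A$, so it has determinant $1/n$, and $\Lambda^kQ$ has determinant $n^{-\binom{2k-1}{k-1}}$. Since $\Lambda^kQ\otimes\RR$ is irreducible, $\Phi$ multiplies inner products by a constant.

To find this constant, let $|T|=k$. The image of $e_T$ in $\Lambda^kQ$ has squared length $1-k/n=(k+1)/n$. By Proposition \ref{coefficient}, $\Phi(e_T)$ is a signed sum of the $(k+1)!$ top faces all of whose edges meet $T$ exactly once. So the constant is $k!\,n$, and
$$\det B_k=(k!\,n)^{\binom{2k}{k}}\,n^{-\binom{2k-1}{k-1}}=(k!)^{\binom{2k}{k}}\,n^{\binom{2k-1}{k}} .$$
Finally $\det H_k=\det B_k/|\Gamma|^2$, and
\[\log_2|\Gamma|=\sum_{j\geq1}jd_j=\sum_{j\geq1}\binom{2k}{k+2j}=2^{2k-2}-\frac12\binom{2k}{k}.\qedhere\]
\end{proof}

For $k=2$ the formula gives $2000$, the number of spanning trees of the Petersen graph. Our last two applications use Theorem \ref{main} for general $\gamma$.

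\begin{corollary}\label{loopless}
Let $\gamma$ be as in Theorem \ref{main} and let $Y$ be a set of heavy points. Let $\Delta_\gamma^Y\subseteq\Delta_\gamma$ be the subcomplex of graphs having no loop at a point of $Y$. Then the cycles $z_T$ with $T\supseteq Y$ form a basis of $\Ht_{k-1}(\Delta^Y_\gamma;\ZZ)$. In particular, taking all heavy points for $Y$ gives a basis for the complex of simple graphs with degrees bounded by $\gamma$.
\end{corollary}

\begin{proof}
If $m$ has a loop at a point of $T$, then $w_m\wedge e_T=0$. So $z_T$ is supported on $\Delta_\gamma^Y$ when $T\supseteq Y$. Conversely, let $z=\sum c_Tz_T$ be supported on $\Delta^Y_\gamma$. After subtracting the terms with $T\supseteq Y$, we may assume that none occur. If $z\neq0$, take the last $T$ for $\prec$ with $c_T\neq0$. Then $m_T$ occurs in $z$ with coefficient $\pm c_T$. But $m_T$ has a loop at each point of $Y\setminus T$ by (T3), which is a contradiction.
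\end{proof}

Let $V$ be a free abelian group with basis $x_1,\ldots,x_q$. The linear $k$-th syzygies of $\bigoplus_iS^{2i+1}V$, as a module over the symmetric algebra of $S^2V$, form the kernel $K$ of the Koszul differential
$$\Lambda^k(S^2V)\otimes V\longrightarrow\Lambda^{k-1}(S^2V)\otimes S^3V .$$
Put $x=\sum_at_ax_a$, where the $t_a$ are indeterminates. For $I=\{i_0<\cdots<i_k\}\subseteq[q]$, consider
$$\theta_I:=\sum_{h=0}^k(-1)^h\,\big(xx_{i_0}\wedge\cdots\wedge\widehat{xx_{i_h}}\wedge\cdots\wedge xx_{i_k}\big)\otimes x_{i_h}.$$
Let $K_0$ be the group spanned by the coefficients of all the $\theta_I$, viewed as polynomials in $t_1,\ldots,t_q$.

\begin{corollary}\label{veronese}
Set $h_j:=\binom{2k}{k+2j}\binom{q+k-2j}{2k+1}$ for $2j\leq k$, and $h_j:=0$ otherwise. Then $K_0\subseteq K$ and
$$K/K_0\;\cong\;\bigoplus_{j\geq1}(\ZZ/2^j)^{h_j-h_{j+1}} .$$
\end{corollary}

\begin{proof}
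Identify the monomial $x_ax_b$ with the edge $\{a,b\}$. As in \cite{RR}, the part of the Koszul complex of multidegree $\gamma$ is then the chain complex of $\Delta_\gamma$, once the zero entries of $\gamma$ are deleted and the others are sorted. So the part of $K$ of this multidegree is $H_\gamma$.

The coefficient of an edge $E$ in $xx_i$ is $t^{\deg E}\,t_i^{-1}\,\langle w_E,e_i\rangle$. Let $m$ be a top face of $\Delta_\gamma$ with deficient point $c$. Expanding a determinant along its first column, we find that the coefficient of $m\otimes x_c$ in $\theta_I$ is
$$t^{\gamma}\prod_{i\in I}t_i^{-1}\cdot\langle e_c\wedge w_m,\,e_I\rangle=t^{\gamma}\prod_{i\in I}t_i^{-1}\cdot\langle\gamma\wedge w_m,\,e_I\rangle .$$
This vanishes unless $I$ lies in the support of $\gamma$. If it does, the multidegree $\gamma$ part of $\theta_I$ is a monomial times $\pm\Phi(e_T)$, where $T$ is the complement of $I$ in that support. Distinct multidegrees give distinct monomials. Hence $K_0=\bigoplus_\gamma B_\gamma$.

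There are $\binom q\ell\binom{2k}{\ell-1}$ multidegrees with $\ell$ nonzero entries, and those with $\ell\leq k$ contribute nothing. For $b\leq 2k$, Vandermonde's identity gives
$$\sum_\ell\binom q\ell\binom{2k}{\ell-1}\binom{\ell-1}{b}=\binom{2k}{b}\sum_\ell\binom q\ell\binom{2k-b}{2k+1-\ell}=\binom{2k}{b}\binom{q+2k-b}{2k+1}.$$
Taking $b=k+2j$, the result follows from Theorem \ref{main}(c).
\end{proof}

\end{document}
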